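# Propriety of local scoring rules in every dimension and order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study proper local scoring rules for densities on a manifold. We show that every such rule is a nonnegative multiple of the log score plus a rule that does not need the normalizing constant. No bound on the order and no regularity in the quoted density are assumed. For smooth rules of finite order, concavity of a generating function is known to be sufficient for propriety, and we determine exactly when it is necessary. It is necessary at order two in every dimension, which completes the classification of smooth second-order rules, and at no higher even order. On the real line we give an exact local criterion for all orders. In high dimension no effective criterion exists: propriety of polynomial rules is decidable at order two and undecidable at order four.

## 1. Introduction

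A *scoring rule* assigns a loss $S(x,q)$ to a forecaster who announces the density $q$ and then observes $x$. It is *proper* if announcing the true density minimizes the expected loss, and *local* if it uses $q$ only in an arbitrarily small neighbourhood of $x$. The standard examples are the log score $-\ln q(x)$ and the score $\Delta\ln q+\frac12|\nabla\ln q|^2$ of Hyvärinen (2005). The latter is *homogeneous*: it is unchanged when $q$ is multiplied by a positive constant.

Parry, Dawid and Lauritzen (2012), henceforth PDL, studied rules on an interval that are smooth functions of finitely many derivatives of $q$. After splitting off a multiple of the log score, they derived a stationarity condition, the *key equation*. Their main result, Theorem 6.4, identifies its solutions as the functions $\Lambda\phi$, where $\Lambda$ is the Lagrange operator and $\phi$ is homogeneous of degree 1. Many functions $\phi$, called *gauges*, generate the same rule. If one of them is concave, the rule is proper up to boundary terms (their Theorem 9.1). This suggests the following description of the proper rules themselves.

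> **(C)** A smooth local rule of finite order is proper if and only if it equals $-c\ln q+\Lambda\phi$, with $c\ge0$ and $\phi$ smooth, 1-homogeneous and concave.

In this paper we extend the theorem of PDL to all dimensions, free its homogeneity assertion from the hypotheses of smoothness and finite order, and settle (C). Statement (C) is true at order two and false at every higher even order, in every dimension. For homogeneous rules of order four on the line it becomes true if nonsmooth gauges are admitted, and this is the only case that can be so repaired.

Section 2 gives the definitions. Section 3 proves that every proper local rule is $-c\ln q$ plus a homogeneous rule, with $c\ge0$. Section 4 characterizes the proper rules of finite order by their second variation, and Section 5 proves (C) at order two. Section 6 introduces weak gauges and gives a local criterion for all orders on the line. Section 7 constructs explicit strictly proper rules having no concave gauge, and states the classification (Theorem 7.2). Section 8 proves undecidability. Section 9 shows that the results do not depend on our convention about boundary terms.

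### 1.1. Related work

Ehm and Gneiting (2012) characterized the proper second-order rules on $\mathbb R$ through concavity of the entropy *functional*. In their Section 3.2 they ask what this implies for its integrand, and whether it fixes the sign of $c$. Ehm (2011) constructed proper second-order rules on $\mathbb R^n$ and recorded the complete characterization for $n>1$ as open. Theorems 3.3 and 5.1 answer these questions for smooth score functions. The construction of key rules in several dimensions is due to Parry (2013, 2016). Our concern is with necessity and with propriety.

Several of our tools are borrowed. The operator calculus is that of PDL, and the view of a proper rule as a supergradient goes back to McCarthy (1956) and Hendrickson and Buehler (1971). Lemma 3.2 uses the gluing argument of Peetre's theorem in its nonlinear form (Slovák, 1988). Theorem 6.3 applies the storage functions of Willems (1972). Convexity of first-order variational integrals was studied by Dacorogna (1987). Section 8 uses two known ideas: encoding a Diophantine equation in a spectrum (Kieu, 2003), and dominating a gradient by a polynomial weight (Richardson, 1968).

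## 2. Local scoring rules

Let $\mathcal X$ be a smooth manifold of dimension $n\ge1$, without boundary, with a smooth positive measure $dx$. We use only charts in which $dx$ is Lebesgue measure. Let $\mathcal P$ be the set of smooth, strictly positive probability densities on $\mathcal X$.

**Definition 2.1.** A *local scoring rule* is a function $S:\mathcal X\times\mathcal P\to\mathbb R$, continuous in $x$ for each fixed density, such that $S(x,p)=S(x,q)$ whenever $p=q$ near $x$. It is *proper* if
$$
d(p,q):=\int p(x)\{S(x,q)-S(x,p)\}\,dx\ \ge\ 0
$$
for all $p,q\in\mathcal P$ such that $p-q$ has compact support. It is *strictly proper* if the inequality is strict for $p\ne q$.

The integrand has compact support, so no boundary terms occur. On a compact manifold this is the usual definition. For other spaces see Section 9.

Cutoff functions give the following *extension property*. Let $K\ne\mathcal X$ be compact, let $q$ be smooth and positive near $K$ with $\int_Kq<1$, and let $r\in\mathcal P$. Then some member of $\mathcal P$ equals $q$ near $K$ and equals $r$ outside a compact set. In particular $S(x,q)$ is defined, and continuous in $x$, for every smooth positive function $q$. We abbreviate $S(\cdot,q)$ to $S(q)$.

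### 2.1. Rules of finite order

A rule is *$m$-local*, or of order at most $m$, if $S(x,q)=s(x,\mathbf q)$. Here $s$ is a smooth function of $x$ and of the derivatives $q_\alpha=\partial^\alpha q(x)$, $|\alpha|\le m$. Write $s_{[\alpha]}=\partial s/\partial q_\alpha$, and set
$$
D_i=\frac{\partial}{\partial x_i}+\sum_\alpha q_{\alpha+e_i}\frac{\partial}{\partial q_\alpha},\qquad
\Lambda=\sum_\alpha(-1)^{|\alpha|}D^\alpha\frac{\partial}{\partial q_\alpha}.
$$
For compactly supported $h$, the derivative of $\int\phi$ at $q$ in the direction $h$ is $\int h\,\Lambda\phi$. Thus $\Lambda$ does not depend on the chart, and $\Lambda D_i=0$.

Let $\phi$ be 1-homogeneous in $\mathbf q$. Then $\phi=\sum q_\alpha\phi_{[\alpha]}$, which differs from $q_0\Lambda\phi$ by total derivatives. Hence
$$
\Lambda(q_0\Lambda\phi)=\Lambda\phi. \tag{2.1}
$$
We write
$$
\phi=-q_0\,\Phi(x,\mathbf u),\qquad u_\alpha=q_\alpha/q_0\quad(|\alpha|\ge1),
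$$
and say that $\phi$, or $\Phi$, *generates* the homogeneous rule $\Lambda\phi$. The variation $q+tqf$ changes $u_\alpha$ at the rate
$$
\dot u_\alpha=\partial^\alpha(qf)/q-fu_\alpha,
$$
which is unaffected by adding a constant to $f$. The second derivative of $\phi$ along this variation is $-q\,\Phi''[\dot{\mathbf u}]$, where $\Phi''$ is the Hessian form in $\mathbf u$. So $\phi$ is concave exactly when $\Phi$ is convex.

## 3. Homogeneity

Throughout this section $S$ is a proper local rule, not necessarily of finite order. For $p,q\in\mathcal P$ with $p-q$ compactly supported, put
$$
H[p,q]=\int\{pS(p)-qS(q)\}.
$$
The inequalities $d(q,p)\ge0$ and $d(p,q)\ge0$ read
$$
\int(p-q)S(p)\ \le\ H[p,q]\ \le\ \int(p-q)S(q). \tag{3.1}
$$
Consequently, on a closed segment $r_t=r+th$ in $\mathcal P$ with $h$ compactly supported, $t\mapsto H[r_t,r]$ is concave and Lipschitz. Its derivative is $\int hS(r_t)$ for almost every $t$.

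**Lemma 3.1.** *Let $q>0$ be smooth and $\lambda>0$. Let $U$ be open, with compact closure $\overline U\neq\mathcal X$ and $\max(1,\lambda)\int_{\overline U}q<1$. If $h\in C_c^\infty(U)$, $\int h=0$ and $q+h>0$, then*
$$
\int hS(q+h)\le\int hS(\lambda q).
$$

*Proof.* By the extension property there is a segment $r_t$ in $\mathcal P$, for $t$ between $1$ and $\lambda$, with $r_t=tq$ on $U$ and with $\dot r=dr_t/dt$ compactly supported. Then $r_t+th$ is another segment in $\mathcal P$. Put
$$
\delta(t)=H[r_t+th,r_t]=t\int_U\bigl\{(q+h)S(t(q+h))-qS(tq)\bigr\}.
$$
This function is Lipschitz, and for almost every $t$,
$$
\delta'(t)=\int\bigl\{(\dot r+h)S(r_t+th)-\dot r\,S(r_t)\bigr\}.
$$
By locality the last integrand vanishes off the support of $h$, and on $U$ we have $\dot r=q$. Hence $\delta'(t)=\delta(t)/t$, and so $\delta(\lambda)=\lambda\delta(1)$. Now (3.1) gives
$$
\int hS(q+h)\le\delta(1)=\delta(\lambda)/\lambda\le\int hS(\lambda q).\qquad\square
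$$

We have not assumed that $S$ is continuous in $q$. Locality supplies as much continuity as we need.

**Lemma 3.2.** *Let $q>0$ be smooth and $\varepsilon>0$. Every nonempty open set contains a nonempty open set $V$ such that*
$$
\limsup_{t\to0}\ \sup_x|S(x,q+th)-S(x,q)|\le\varepsilon\qquad\text{for all }h\in C_c^\infty(V).
$$

*Proof.* Suppose that some open set contains no such $V$. In a chart inside it, take disjoint closed balls $B_j$ shrinking to a point $y$, all on one side of a hyperplane through $y$. There are functions $h_j$ supported in the interior of $B_j$, arbitrarily small numbers $t_j$, and points $x_j\in B_j$, with $|S(x_j,q+t_jh_j)-S(x_j,q)|>\varepsilon$.

Choose the $t_j$ so small that $\tilde q=q+\sum t_jh_j$ is smooth and positive. The continuous function $S(\tilde q)-S(q)$ vanishes on the other side of the hyperplane, and hence at $y$. But its modulus exceeds $\varepsilon$ at the points $x_j\to y$, a contradiction. $\square$

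**Theorem 3.3.** *For every proper local scoring rule there is a constant $c\ge0$ such that*
$$
S(x,\lambda q)=S(x,q)-c\ln\lambda
$$
*for all $x$, all smooth $q>0$ and all $\lambda>0$. Thus $S=-c\ln q+S_0$ with $S_0$ homogeneous.*

*Proof.* Fix $q$ and $\lambda$, and put $g=S(\lambda q)-S(q)$. Given $y_1\ne y_2$ and $\varepsilon>0$, choose disjoint neighbourhoods $U_i$ of $y_i$ on which $g$ oscillates by at most $\varepsilon$. Take them so small that Lemma 3.1 applies to $U_1\cup U_2$.

Choose $V_i\subseteq U_i$ by Lemma 3.2, and nonnegative $h_i\in C_c^\infty(V_i)$ of integral 1. For $h=h_1-h_2$ and small $t>0$, Lemma 3.1 applied to $\pm th$ gives
$$
\int hS(q+th)\le\int hS(\lambda q)\le\int hS(q-th).
$$
Letting $t\to0$ yields $|\int hg|\le2\varepsilon$, so that $|g(y_1)-g(y_2)|\le4\varepsilon$. Hence $g$ is constant.

Any two positive germs at distinct points belong to a single positive function. The constant is therefore a function $\kappa(\lambda)$ of $\lambda$ alone, and clearly $\kappa(\lambda\mu)=\kappa(\lambda)+\kappa(\mu)$. Lemma 3.2, with $h$ equal to $q$ near some point, shows that $\kappa$ is bounded near 1. Thus $\kappa(\lambda)=-c\ln\lambda$ for some real $c$.

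It remains to show that $c\ge0$. Take $f\in C_c^\infty$ with $|f|\le1$, equal to $1$ on a ball $B_1$ and to $-1$ on a ball $B_2$. Fix $r\in\mathcal P$ and nonnegative $\beta_i\in C_c^\infty(B_i)$ of integral 1. For small $\varepsilon>0$ set
$$
q=\varepsilon r+a_1\beta_1+a_2\beta_2,\qquad p=(1+f/2)\,q,
$$
where $a_1,a_2=\frac12+O(\varepsilon)$ are determined by $\int q=1$ and $\int qf=0$.

On $B_1\cup B_2$ we have $S_0(p)=S_0(q)$. Elsewhere $p$ and $q$ are $\varepsilon$ times fixed functions. So $S_0$ contributes $O(\varepsilon)$ to $d(p,q)$, and as $\varepsilon\to0$,
$$
0\le d(p,q)\longrightarrow c\left(\tfrac34\ln\tfrac32+\tfrac14\ln\tfrac12\right).
$$
The bracket is positive, so $c\ge0$. $\square$

## 4. Variational analysis

Consider a score function
$$
s=-c\ln q_0+\Lambda\phi,\qquad\phi=-q_0\Phi(x,\mathbf u). \tag{4.1}
$$
For smooth $q>0$ and $f\in C_c^\infty$, define
$$
I(q,f)=\int q\,\bigl\{cf^2+\Phi''[\dot{\mathbf u}]\bigr\}\,dx .
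$$
Let $\ell_q=\sum s_{[\alpha]}\partial^\alpha$ be the linearization of $s$ at $q$. The form $\int h_1\,\ell_qh_2$ is the second variation of $\int(\phi-cq\ln q)$. Therefore $\ell_q$ is formally self-adjoint, and
$$
-\int h\,\ell_qh=I(q,h/q). \tag{4.2}
$$
By (2.1) we have $\Lambda(q_0s)=s-c$. So if $h=p-q$ has compact support and $q_t=q+th$, the function $H[q_t,q]$ has derivative $\int hS(q_t)$. Taylor's formula then gives
$$
d(p,q)=\int_0^1(1-t)\,I(q_t,h/q_t)\,dt. \tag{4.3}
$$

**Theorem 4.1.** *An $m$-local rule on $\mathcal X$ is proper if and only if it has the form (4.1), with $c\ge0$, and $I(q,f)\ge0$ for all smooth $q>0$ and all $f\in C_c^\infty$. Its exact order is then even.*

*Proof.* Sufficiency follows from (4.3).

Suppose that $S$ is proper. By Theorem 3.3, $s_0=s+c\ln q_0$ is homogeneous for some $c\ge0$. Put $\phi=q_0s_0$. For $q\in\mathcal P$ and $h\in C_c^\infty$ with $\int h=0$, the derivative of $H[q+th,q]$ at $t=0$ is $\int hs$, by (3.1). By direct calculation it is also $\int h\,\Lambda(q_0s)$. Hence $\Lambda\phi-s_0$ is constant in $x$ along each $q\in\mathcal P$.

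Derivatives at two distinct points can be prescribed independently, so $\Lambda\phi=s_0+\kappa$ for a single constant $\kappa$. Substituting this in (2.1) gives $\Lambda\phi+\kappa=\Lambda\phi$. Thus $\kappa=0$, and (4.1) holds.

Taking $p=q+\varepsilon qf$ in (4.3) and letting $\varepsilon\to0$ shows that $I(q,f)\ge0$ when $q\in\mathcal P$ and $\int qf=0$. The normalization of $q$ is immaterial, since $I$ is 1-homogeneous in $q$ and depends on $q$ only near the support of $f$.

To remove the constraint $\int qf=0$ when $\mathcal X$ is compact, subtract from $f$ its mean under $q$, which does not increase $I$. When $\mathcal X$ is not compact, reset $q$ to a large constant $N$ on a ball away from the support of $f$. Then add to $f$ a multiple of a fixed bump function in that ball, so that the constraint holds. The multiple is $O(1/N)$, and so is the change in $I$.

Finally, a self-adjoint scalar differential operator with real coefficients has even order. Applying this to $\ell_q$ proves the last assertion. $\square$

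## 5. Second-order rules

**Theorem 5.1.** *A 2-local rule on $\mathcal X$ is proper if and only if*
$$
S(x,q)=-c\ln q+\frac1q\operatorname{div}\bigl\{q\,\nabla_u\Phi(x,\nabla\ln q)\bigr\}-\Phi(x,\nabla\ln q), \tag{5.1}
$$
*where $c\ge0$ and $\Phi(x,u)$ is a smooth function on the cotangent bundle, convex in $u$.*

*Proof.* Formula (5.1) is (4.1) for a gauge of order one, so sufficiency follows from Theorem 4.1.

Let $S$ be proper, and write $\ell_q=a^{ij}\partial_i\partial_j+b^i\partial_i+s_{[0]}$, with $a$ symmetric and repeated indices summed. In (4.2) take $h=\chi\cos(N\xi\cdot x)$, with $\chi$ a bump function, and let $N\to\infty$. This gives $a^{ij}\xi_i\xi_j\ge0$ at every $(x,\mathbf q)$. Self-adjointness gives
$$
b^i=D_ja^{ij}. \tag{5.2}
$$

Let $\partial_\xi$ denote differentiation with respect to the matrix $(q_{ij})$ in the direction $\xi\otimes\xi$. Then $\partial_\xi s=a^{ij}\xi_i\xi_j\ge0$. The terms of (5.2) containing third derivatives of $q$ must vanish. Putting $q_{jkl}=\xi_j\xi_k\xi_l$ in them and contracting with $\xi_i$, we obtain $\partial_\xi^2s=0$ for every $\xi$.

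It follows that $\partial_\xi s$ is affine along every line with direction $\eta\otimes\eta$. Being nonnegative, it is constant on each such line. These directions span the symmetric matrices, so $a$ does not depend on $(q_{ij})$. By homogeneity, $a^{ij}=q_0^{-1}A^{ij}(x,u)$ with $u=\nabla\ln q$.

Comparing the coefficients of $q_{kl}$ in (5.2) now gives
$$
2\,\frac{\partial A^{kl}}{\partial u_i}=\frac{\partial A^{il}}{\partial u_k}+\frac{\partial A^{ik}}{\partial u_l}.
$$
Adding $\partial A^{kl}/\partial u_i$ to both sides shows that this quantity is symmetric in $i,k,l$. Therefore $A$ is the Hessian of
$$
\Phi(x,u)=\int_0^1(1-t)\,A^{ij}(x,tu)\,u_iu_j\,dt .
$$
This function is convex because $A\ge0$. It is independent of the chart because $a$ is a principal symbol.

The difference between $S$ and the right side of (5.1) is homogeneous, has order at most one, and has a self-adjoint linearization. It therefore has order zero and is a function of $x$ alone. We absorb this function into $\Phi$. $\square$

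## 6. Concave gauges

### 6.1. Weak gauges

From now on $\mathcal X$ is an open subset of $\mathbb R^n$. Since $\Lambda$ is a linear differential operator with smooth coefficients, it acts on distributions. In the next definition, as elsewhere, the order of a gauge is the highest order of the derivatives $q_\alpha$ on which it depends.

**Definition 6.1.** A *weak concave gauge* for a homogeneous score function $s$ is a distribution $\phi=-q_0\Phi(x,\mathbf u)$, of any finite order, such that $\Lambda\phi=s$ and $\Phi''\ge0$ in the sense of distributions.

**Lemma 6.1.** *A homogeneous rule of finite order with a weak concave gauge is proper.*

*Proof.* Let the gauge $\phi$ have order $k$. For $z\in\mathbb R^n$ and a polynomial $\pi$ of degree at most $k$, the map $q\mapsto(e^\pi q)(\cdot-z)$ induces a map $T$ of the variables $(x,\mathbf q)$ that is linear in $\mathbf q$. So $\phi\circ T$ is 1-homogeneous and concave, and $\Lambda(\phi\circ T)=e^\pi\,s\circ T$.

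In the coordinates $(x,\partial^\alpha\ln q)$, the map $T$ adds $(z,\partial^\alpha\pi(x))$, and this vector ranges over all directions. Averaging $\phi\circ T$ against a smooth approximate identity in $(z,\pi)$ therefore gives smooth concave gauges, over any given compact part of $\mathcal X$. Their rules converge to $s$ locally uniformly. By (4.3) each has $d(p,q)\ge0$, and this inequality passes to the limit. $\square$

Put $\partial_{\xi,k}=\sum_{|\alpha|=k}\xi^\alpha\,\partial/\partial q_\alpha$. The vectors $(\xi^\alpha)_{|\alpha|=k}$ are the *rank-one directions*, and they span the space of $k$th derivatives. If $\phi$ has order $k\ge1$, inspection of the highest terms in $\Lambda\phi$ gives
$$
\partial_{\xi,2k}\,\Lambda\phi=(-1)^k\,\partial_{\xi,k}^2\,\phi. \tag{6.1}
$$

**Lemma 6.2.** *If a rule of order at most $2k$ has a concave gauge, smooth or weak, then it has one of the same kind of order at most $k$.*

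*Proof.* Suppose that the gauge has order $l>k$. By (6.1), $\partial_{\xi,l}^2\phi=0$. A vector on which a semidefinite form vanishes lies in its kernel. Hence $\phi_{[\alpha]}$ depends only on $x$ when $|\alpha|=l$. Replacing each term $b_\alpha(x)q_\alpha$ of order $l$ by $(-1)^l(\partial^\alpha b_\alpha)q_0$ lowers the order, and preserves both the rule and concavity. $\square$

### 6.2. A criterion on the line

Let $\mathcal X$ be an interval and let $s$ have the form (4.1), with $c\ge0$ and $\Phi$ of order $k\ge1$. To a pair $(q,f)$ we attach, at each point, the *state*
$$
\sigma=(u_1,\dots,u_{k-1}),\qquad\tau=(f,f',\dots,f^{(k-1)}).
$$

**Theorem 6.3.** *The rule is proper if and only if there is a locally bounded Borel function $W(x,\sigma,\tau)$, with $W(x,\sigma,\lambda\tau)=\lambda^2W(x,\sigma,\tau)$ for all real $\lambda$, such that*
$$
\int_{x_0}^{x_1}q\,\{cf^2+\Phi''[\dot{\mathbf u}]\}\,dx+\bigl[qW\bigr]_{x_0}^{x_1}\ \ge\ 0 \tag{6.2}
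$$
*for all $x_0<x_1$ in $\mathcal X$ and all smooth $q>0$ and $f$. If $c=0$, then $W$ can be taken independent of the first component of $\tau$.*

*Proof.* For sufficiency, take $x_0$ and $x_1$ on either side of the support of $f$, and apply Theorem 4.1.

Suppose that the rule is proper. Call $(q,f)$ a *path* if $q>0$ and both functions are $C^{k-1}$ and piecewise smooth. Call the integral in (6.2) its *cost*. By mollification, a path with $\tau=0$ at both ends has nonnegative cost. Let $W(x_0,\sigma,\tau)$ be the infimum of the costs of paths that start at $x_0$, with $q=1$ and state $(\sigma,\tau)$, and end at a later point with $\tau=0$.

Hermite interpolation of $\ln q$ and $f$ provides one such path. It also provides a path that starts earlier with $\tau=0$ and arrives at $x_0$ with $q=1$ and the given state. Both costs are locally bounded in $(x_0,\sigma,\tau)$. The first bounds $W$ above. Prefixing the second path to any competitor bounds $W$ below.

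A competitor can be translated, and perturbed to meet nearby initial data, with a small change of cost. So $W$ is upper semicontinuous. Scaling $f$ gives the stated homogeneity, and concatenating paths gives (6.2).

If $c=0$, adding a constant to $f$ leaves the cost unchanged. The constant can be removed beyond the end of a competitor at arbitrarily small cost. First keep $f$ constant while $q$ moves to a small constant value $\varepsilon$. Then bring $f$ to zero in a fixed way, which costs $O(\varepsilon)$. $\square$

### 6.3. Fourth-order rules

At order four, the function $W$ can be integrated to a gauge.

**Theorem 6.4.** *A homogeneous 4-local rule on an interval is proper if and only if it has a weak concave gauge.*

*Proof.* Sufficiency is Lemma 6.1. A proper homogeneous rule has a smooth gauge, by Theorem 4.1. PDL (Section 7.4) show that a rule of order $2k$ having such a gauge has one of order $k$. So we may take $\Phi=\Phi(x,u,v)$, with $u=u_1$ and $v=u_2$. Here $\dot u=f'$ and $\dot v=f''+2uf'$. Theorem 6.3 gives $W=\omega(x,u)f'^2$, with $\omega$ locally bounded and Borel.

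Fix real $\beta$. Apply (6.2) on $[x_0,x_0+t]$ to a pair with
$$
q(x_0)=1,\qquad q'/q=u+(v-u^2)(x-x_0),\qquad f'=1+(\beta-2u)(x-x_0).
$$
Locally uniformly in $(x_0,u,v)$, this gives
$$
t\,\Phi''[(1,\beta)]+\{1+t(2\beta-3u)\}\,\omega\bigl(x_0+t,\,u+t(v-u^2)\bigr)-\omega(x_0,u)\ \ge\ -O(t^2).
$$
Dividing by $t$ and letting $t\to0$, we obtain, in the sense of distributions,
$$
\Phi''[(1,\beta)]+\omega_x+(v-u^2)\omega_u+(2\beta-3u)\omega\ \ge\ 0. \tag{6.3}
$$

Put $\Psi(x,u)=\int_0^u(u-y)\,\omega(x,y)\,dy$, so that $\Psi_{uu}=\omega$, and let
$$
\Phi^*=\Phi+q_0^{-1}D(q_0\Psi)=\Phi+\Psi_x+u\Psi+(v-u^2)\Psi_u .
$$
Then $\Phi^*$ generates the same rule. Direct differentiation shows that $(\Phi^*)''[(1,\beta)]$ is the left side of (6.3). Since $\beta$ is arbitrary, $(\Phi^*)''\ge0$. $\square$

The word "weak" cannot be omitted.

**Example 6.1.** Let $\mathcal X=\mathbb R$ and $\mu(\omega)=\max_u\{3u\omega-(u^2-1)^2\}$. This function is even, convex and smooth away from 0, and its one-sided derivatives at 0 are $\pm3$.

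Choose $\omega_0\in C^1(\mathbb R)$ that is smooth away from 0, has the sign of $x$, and solves $\omega_0'=1+\mu(\omega_0)+\omega_0^2/2$ near 0. It is not $C^2$ at 0, but $\rho=\mu(\omega_0)+\omega_0^2/2-\omega_0'$ is smooth. Take
$$
\Phi=v^2+V(x,u),\qquad V_{uu}=(u^2-1)^2+\rho(x).
$$
For a $C^1$ function $\omega$, (6.3) holds for all $u,v,\beta$ exactly when $\omega_u=0$ and
$$
\omega'\ge\mu(\omega)+\omega^2/2-\rho. \tag{6.4}
$$
Since $\omega_0$ satisfies (6.4), the rule has a weak concave gauge and is proper.

Suppose that it had a smooth concave gauge. By Lemma 6.2 we could take this to have order two. Two smooth gauges of one rule differ by the total derivative of a 1-homogeneous function (PDL, Lemmas 7.1 and 7.2). We would therefore obtain a smooth solution $\omega$ of (6.4) on $\mathbb R$.

The difference $y=\omega-\omega_0$ satisfies
$$
y'\ge\mu(\omega)-\mu(\omega_0)+\omega_0y+y^2/2,
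$$
and so $y'\ge-C|y|$ locally. If $y$ is positive somewhere, it stays positive to the right. Then $y'\ge y^2/2$ for large $x$, and $y$ blows up. If $y$ is negative somewhere, it stays negative to the left and blows up there in the same way. Hence $\omega=\omega_0$, which is not smooth. So no smooth concave gauge exists.

## 7. Nonexistence of concave gauges

Take $\mathcal X=\mathbb R^n$. For a gauge of order $k$, split $\mathbf u=(\mathbf v,\mathbf w)$, where $\mathbf w$ collects the variables of order $k$.

**Lemma 7.1.** *Let $\Phi=A[\mathbf w]+V(\mathbf v)$, where $A$ is a constant quadratic form and $V$ is smooth. If the rule generated by $\Phi$ has a weak concave gauge, then it has one given by*
$$
\Phi^*=A^*(x)[\mathbf w]+B(x,\mathbf v)\cdot\mathbf w+V^*(x,\mathbf v).
$$
*Here $A^*(x)\ge0$, $B$ is affine in $\mathbf v$, and $V^*$ is convex in $\mathbf v$. The coefficients of $A^*$ and $B$ are smooth in $x$.*

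*Proof.* By Lemma 6.2 there is a weak concave gauge $\Phi^*$ of order at most $k$. The rule is translation invariant, so we may mollify $\Phi^*$ in $x$. It is then a convex function of $\mathbf u$ for each $x$, and depends smoothly on $x$ as a distribution in $\mathbf u$.

By (6.1), $\Phi^*-\Phi$ is affine along every rank-one direction. Choosing a basis of such directions, we see that $\Phi^*$ is a polynomial in $\mathbf w$. Its Hessian in $\mathbf w$ is nonnegative, and its diagonal entries in this basis are those of $2A$. This Hessian is therefore bounded, and so it is independent of $\mathbf w$. Thus
$$
\Phi^*=A^*(x,\mathbf v)[\mathbf w]+B(x,\mathbf v)\cdot\mathbf w+V^*(x,\mathbf v),
$$
with $A^*$ bounded and nonnegative.

The function $A^*(x,\mathbf v)[\mathbf w]=\lim_{t\to\infty}t^{-2}\Phi^*(x,\mathbf v,t\mathbf w)$ is convex and bounded in $\mathbf v$, and hence constant in $\mathbf v$. It follows that $tB\cdot\mathbf w+V^*$ is convex in $\mathbf v$ for every real $t$. This forces $B$ to be affine and $V^*$ to be convex. $\square$

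**Example 7.1 (Order six on the line).** The rule generated by
$$
\Phi=6u_3^2+u_2^3+u_1^6+u_1^2
$$
is strictly proper and has no weak concave gauge.

Put $a=\dot u_1=f'$, $b=\dot u_2$, and $X=u_1^2a$, $Y=u_1b$, $Z=\dot u_3$. The relations $u_1'=u_2-u_1^2$ and $u_2'=u_3-u_1u_2$ give
$$
a'=b-2u_1a,\qquad b'=Z-u_1b-u_2a .
$$
From these,
$$
q^{-1}\Bigl\{q\bigl(u_1b^2+u_1^2ab+\tfrac13u_1^3a^2\bigr)\Bigr\}'=u_2b^2+2YZ-Y^2+XZ-\tfrac{10}3XY-2X^2 .
$$
We use this identity to eliminate $u_2b^2$ from $I$:
$$
\begin{aligned}
I(q,f)&=\int q\,\{12Z^2+6u_2b^2+30X^2+2a^2\}\\
&=\int q\,\Bigl\{6\bigl(Y-Z+\tfrac53X\bigr)^2+6\bigl(Z+\tfrac76X\bigr)^2+\tfrac{103}6X^2+2a^2\Bigr\}.
\end{aligned}
$$
By (4.3), the rule is strictly proper.

If a weak concave gauge exists, Lemma 7.1 gives one of the form
$$
\Phi^*=6u_3^2+(B_0+B_1u_1+B_2u_2)u_3+V^*(x,u_1,u_2),
$$
where the leading coefficient is fixed by (6.1). Modulo total derivatives, $q_0$ times the middle term equals
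$$
-q_2D(B_0+B_1u_1)-\tfrac12q_2^2\,D(B_2/q_0).
$$
This has order two and is at most quadratic in $u_2$. Since $\Lambda\{q_0(\Phi^*-\Phi)\}=0$, equation (6.1) with $k=2$ shows that $V^*-u_2^3$ is at most quadratic in $u_2$. Then $V^*$ is not convex, a contradiction.

**Example 7.2 (Order four in dimension $n\ge2$).** Write $v_i=\partial_iq/q$ and $w_{ij}=\partial_i\partial_jq/q$. The rule generated by
$$
\Phi=w_{11}^2+3w_{11}w_{22}+w_{22}^2+5|\mathbf v|^4+|\mathbf v|^2
$$
is strictly proper and has no weak concave gauge.

Put $y=\sqrt q\,\nabla f$ and $E_i=\frac32v_iy_i$. Then $Z_i:=\sqrt q\,\dot w_{ii}=\partial_iy_i+E_i$, with no summation. Completing squares gives
$$
\begin{aligned}
Z_1^2+3Z_1Z_2+Z_2^2&=3\,\partial_1y_1\,\partial_2y_2+(Z_1^2+3E_2Z_1)+(Z_2^2+3E_1Z_2)-3E_1E_2\\
&\ge3\,\partial_1y_1\,\partial_2y_2-\tfrac{135}{16}|\mathbf v|^2|y|^2 .
\end{aligned}
$$
Since $\partial_2y_1-\partial_1y_2=\frac12(v_2y_1-v_1y_2)$, integration by parts yields
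$$
\int\partial_1y_1\,\partial_2y_2=\int\partial_2y_1\,\partial_1y_2\ \ge\ -\tfrac14\int(\partial_2y_1-\partial_1y_2)^2\ \ge\ -\tfrac1{16}\int|\mathbf v|^2|y|^2 .
$$
The part of $\Phi$ that is quadratic in $\mathbf w$ thus contributes at least $-18\int|\mathbf v|^2|y|^2$ to $I$. The term $5|\mathbf v|^4$ contributes at least $20\int|\mathbf v|^2|y|^2$. Hence $I(q,f)\ge2\int q|\nabla f|^2$, and the rule is strictly proper.

Suppose that $\Phi^*$ is as in Lemma 7.1, and put $M=A^*-A$. In $\Lambda\{q_0(\Phi^*-\Phi)\}$, the terms arising from $B$ and from $V^*-V$ are affine in the derivatives of $q$ of order at least two. The term $M[\nabla^2q]/q_0$ produces $-3M[\nabla^2q]/q_0^2$, together with terms that are affine in the same sense. Since the total vanishes, $M=0$. But $A^*\ge0$, whereas $A$ is negative when $w_{11}=-w_{22}=1$. This is a contradiction.

**Example 7.3 (The log score cannot always be removed).** In any dimension, let $u_1=\partial_1q/q$ and $u_2=\partial_1^2q/q$. Take (4.1) with
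$$
\Phi=u_2^2+\tfrac16u_1^4-u_1^2 .
$$
With $a=\dot u_1=\partial_1f$ and $b=\dot u_2$, integration by parts gives $\int qa^2=-\int qf(b-u_1a)$. Therefore
$$
I(q,f)=\int q\,\bigl\{2(b+\tfrac12f)^2+2(u_1a-\tfrac12f)^2+(c-1)f^2\bigr\}.
$$
For $c=2$ the rule is strictly proper. Its homogeneous part, given by $c=0$, is not proper. Indeed, in that case $I(1,f)=2\int\{(\partial_1^2f)^2-(\partial_1f)^2\}$, which is negative for suitable slowly varying $f$.

Together with Sections 5 and 6, these examples give the classification.

**Theorem 7.2.** *Let $\mathcal X=\mathbb R^n$ with $n\ge1$, and let $m\ge2$ be even.*

1. *Statement (C) holds for all $m$-local rules if and only if $m=2$. The same is true if only homogeneous rules are considered.*
2. *Every proper homogeneous $m$-local rule has a weak concave gauge if and only if $m=2$ or $(n,m)=(1,4)$.*
3. *The homogeneous part of every proper $m$-local rule is itself proper if and only if $m=2$.*

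*Proof.* The positive assertions follow from Theorems 4.1, 5.1 and 6.4. Example 7.1 refutes (1) and (2) for $n=1$, $m\ge6$, and Example 7.2 refutes them for $n\ge2$, $m\ge4$. Example 6.1 refutes (1) for $(n,m)=(1,4)$. Example 7.3 refutes (3) for all $n$ and $m\ge4$. $\square$

## 8. Undecidability

One might hope to replace concavity by some more elaborate condition that can still be checked. In general this is impossible. Call a rule on $\mathbb R^n$ *polynomial* if $s=-c\ln q_0+s_0$, where $c$ is rational and $s_0$ is a polynomial in $(x,\mathbf u)$ with rational coefficients.

We use two published results. The truth of a first-order statement about real polynomial inequalities is decidable (Tarski, 1951). There is no algorithm deciding whether an integer polynomial in 11 variables has an integer zero (Sun, 2021, Corollary 1.1).

**Theorem 8.1.** *Propriety of polynomial 2-local rules on $\mathbb R^n$ is decidable for every $n$. For each $n\ge35$, propriety of homogeneous polynomial 4-local rules on $\mathbb R^n$ is undecidable, and no algorithm enumerates the proper ones.*

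*Proof.* By the proof of Theorem 5.1, a 2-local rule is proper exactly when $c\ge0$, $s_0=\Lambda(q_0s_0)$, and the matrix $a$ is everywhere nonnegative. For a polynomial rule these conditions are decidable by Tarski's theorem.

Now let $P$ be an integer polynomial in $\nu=11$ variables. We construct a rule that is proper if and only if $P$ has no integer zero. Since the polynomials that have an integer zero can be enumerated, both remaining assertions will follow.

*The rule.* Among the coordinates of $x\in\mathbb R^n$, where $n\ge3\nu+2$, single out:

- $\nu$ coordinate planes, with polar angles $\theta_1,\dots,\theta_\nu$;
- a vector $z\in\mathbb R^\nu$;
- two further coordinates $y$ and $t$.

The vector fields $L_j=\partial/\partial\theta_j$ have polynomial coefficients. From $P$ we can compute an integer polynomial $M(z)\ge2$ with $M(z)\ge4\sup_{|z'-z|\le1}|\nabla P(z')|$. Define
$$
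R_0=4P(z),\qquad R_j=M(z)(L_j-iz_j)\quad(1\le j\le\nu),\qquad Z=\partial_y+iy\,\partial_t .
$$
With $\mathbf v=\nabla q/q$ and $K=M(z)^2(1+|x|^2)^2$, put
$$
\Phi=\sum_{j=0}^\nu\left|\frac{R_jZq}{q}\right|^2-\left|\frac{Zq}{q}\right|^2+2K|\mathbf v|^4 .
$$
This is a real integer polynomial in $(x,\mathbf u)$ of order two. It generates a homogeneous polynomial 4-local rule. Below, $\|\cdot\|$ denotes the $L^2$ norm.

*Suppose that $P$ has no integer zero.* For $l\in\mathbb Z^\nu$ and $z\in\mathbb R^\nu$,
$$
16P(z)^2+M(z)^2|l-z|^2\ge4 .
$$
Indeed, if $M(z)|l-z|<2$, then $|P(z)-P(l)|\le\frac12$, while $|P(l)|\ge1$. Fourier expansion in the angles now gives
$$
\sum_j\|R_jg\|^2\ge4\|g\|^2\qquad\text{for every complex }g\in C_c^\infty. \tag{8.1}
$$

Take $g=\sqrt q\,Zf$. By the product rule, $\sqrt q$ times the rate of change of $R_jZq/q$ equals $R_jg+\sqrt q\,E_j$. Here $E_0=0$ and, for $j\ge1$,
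$$
E_j=M\Bigl\{(L_jf)\,\frac{Zq}{q}+\frac12(Zf)\,\frac{L_jq}{q}\Bigr\}.
$$
These terms satisfy $\sum_j|E_j|^2\le\frac94K|\mathbf v|^2|\nabla f|^2$. Using $2|\zeta+\eta|^2\ge|\zeta|^2-2|\eta|^2$, we find
$$
I(q,f)\ \ge\ \sum_j\|R_jg\|^2-2\|g\|^2+\Bigl(8-\frac92\Bigr)\int qK|\mathbf v|^2|\nabla f|^2 .
$$
This is nonnegative by (8.1), so the rule is proper.

*Suppose that $P(l)=0$ for some $l\in\mathbb Z^\nu$.* The real function $F=e^{-y^2/2}\cos(t+l\cdot\theta)$ satisfies
$$
ZF=-y\,e^{-y^2/2}\,e^{i(t+l\cdot\theta)} .
$$
Take
$$
f=\beta\;\gamma\bigl((z-l)/\varepsilon\bigr)\,\chi(\varepsilon y,\varepsilon t)\,F .
$$
Here $\gamma$ and $\chi$ are bump functions equal to 1 near the origin. The factor $\beta$ is a fixed nonzero bump function of the polar radii and of any unused coordinates, supported where all the radii are positive.

We have $Zf=\beta\gamma\chi\,ZF+\beta\gamma F\,Z\chi$. Each $R_j$ multiplies the first term by a function that is $O(\varepsilon)$ on its support. The second term, and its image under each $R_j$, has norm $O(\varepsilon)$ times that of the first. Hence $\|R_jZf\|=O(\varepsilon)\|Zf\|$. For small $\varepsilon$ it follows that
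$$
I(1,f)=2\sum_j\|R_jZf\|^2-2\|Zf\|^2<0 .
$$
By Theorem 4.1, the rule is not proper. $\square$

## 9. Boundary issues

On a noncompact space, propriety is usually defined relative to a class $\mathcal P_0$ of densities. One requires $S(p,p)\le S(p,q)$ for all $p,q\in\mathcal P_0$, where $S(p,q)=\int pS(q)$. We now compare this with Definition 2.1.

Let $\mathcal P_\infty$ be the class of densities in $\mathcal P$ on $\mathbb R^n$ that decay faster than every power, and for which each $\partial^\alpha q/q$ is polynomially bounded. It contains all finite mixtures of normal densities.

**Proposition 9.1.** *(i) Let $\mathcal P_0\subseteq\mathcal P$ be nonempty, and suppose that it contains every member of $\mathcal P$ that differs from one of its own members only on a compact set. A local rule that is proper relative to $\mathcal P_0$, with each $S(p,p)$ finite, is proper in the sense of Definition 2.1.*

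*(ii) A polynomial rule is proper in the sense of Definition 2.1 if and only if it is proper relative to $\mathcal P_\infty$.*

*Proof.* (i) If $\mathcal X$ is compact, then $\mathcal P_0=\mathcal P$. Otherwise let $p-q$ have compact support. The extension property gives $\tilde q\in\mathcal P_0$ equal to $q$ near that support. Then $\tilde p=\tilde q+p-q$ lies in $\mathcal P_0$, and $d(p,q)=d(\tilde p,\tilde q)\ge0$.

(ii) One direction follows from (i). For the other, Theorem 4.1 gives the form (4.1) with $\Phi=-s_0$, a polynomial. Let $p,q\in\mathcal P_\infty$, $h=p-q$ and $q_t=q+th$.

The functions $\ln q_t$ and $\partial^\alpha q_t/q_t$ are polynomially bounded, uniformly for $0\le t\le1$. Each derivative of $h/q_t$ is polynomially bounded, locally uniformly for $0<t<1$. We may therefore differentiate $G(t)=S(q_t,q_t)$ under the integral sign on $(0,1)$, and integrate by parts without boundary terms. This gives
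$$
G'(t)=\int hS(q_t),\qquad G''(t)=-I(q_t,h/q_t).
$$
Applying Theorem 4.1 to cutoffs of $h/q_t$ shows that $G''\le0$. By dominated convergence, $G$ and $G'$ extend continuously to $[0,1]$. Hence $S(p,q)-S(p,p)=G(0)+G'(0)-G(1)\ge0$. $\square$

Part (i) applies to the smooth members of the classes used by Ehm and Gneiting (2012) and Ehm (2011), so our necessary conditions hold in their settings. By part (ii), Examples 7.1–7.3 and Theorem 8.1 hold for ordinary propriety relative to $\mathcal P_\infty$. Strictness in those examples persists, because their lower bounds for $I$ survive the cutoff argument.

## 10. Discussion and further work

The decomposition of a proper local rule into a log score and a homogeneous part holds in complete generality. The description by concave gauges is special to order two and, in weak form, to homogeneous rules of order four on the line. Beyond these cases there are strictly proper rules that no concave gauge generates.

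Two questions remain open. We have characterized propriety, but not strict propriety. Also, the bound 35 in Theorem 8.1 comes from the number of unknowns in Sun's theorem and is unlikely to be sharp. Theorem 6.3 is an exact criterion but not an algorithm, and we do not know whether propriety of polynomial rules on the real line is decidable.
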